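\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}

\begin{document}

\title[Hausdorff measures of blow-up sets]{Hausdorff Measures of Blow-up Sets for the Fractional Dissipative Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Xiao, Yang and Zhai estimated the Hausdorff dimension of the blow-up set of the solution to $(\partial_t+(-\Delta)^\alpha)u=F\in L^q_tL^p_x$, $u(0,\cdot)=0$, by a bound which is sharp when $p=q$. We find the optimal bound for all $1\le p<\infty$, $1<q<\infty$ and $0<\alpha\le1$. More precisely, we characterize, with no regularity assumption, the gauges whose Hausdorff measure vanishes on every blow-up set. For $p\le q$ the criterion is an integral test. For $p>q$ it is still explicit, but in general no integral test can replace it. We also characterize the gauges whose null sets are all contained in blow-up sets.
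\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

In this section we recall what is known about blow-up sets and state our results.

\subsection{The fractional dissipative equation}
Throughout the paper,
$$
n\ge1,\qquad 0<\alpha\le1,\qquad m:=2\alpha,\qquad 1\le p<\infty,\qquad 1<q<\infty.
$$
Primes denote conjugate exponents, $p\wedge q:=\min\{p,q\}$, and $\|\cdot\|_{q,p}$ is the norm of $L^q_tL^p_x$. We write $\mathsf X\ls\mathsf Y$ for $\mathsf X\le C\mathsf Y$, and $\mathsf X\approx\mathsf Y$ for $\mathsf X\ls\mathsf Y\ls\mathsf X$.

Let $K(t,x)$ be the kernel of $e^{-t(-\Delta)^\alpha}$ for $t>0$, and put $K(t,x)=0$ for $t\le0$. We use only that $K\ge0$ is lower semicontinuous and that, for $t>0$ and each fixed $c>0$,
\begin{equation}\label{ker}
\begin{cases}
K(t,x)\ls t\,(t^{1/m}+|x|)^{-n-m}&\text{for all }x\in\R^n;\\
K(t,x)\gs t^{-n/m}&\text{for }|x|\le c\,t^{1/m};
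\end{cases}
\end{equation}
see \cite{BG} for $\alpha<1$. On $\R^{1+n}_+:=(0,\infty)\times\R^n$, the solution of $(\partial_t+(-\Delta)^\alpha)u=F$ with zero initial value is
$$
S_\alpha F(t,x):=\int_0^t\int_{\R^n}K(t-t',x-x')F(t',x')\,dx'dt'.
$$
For $0\le F\in L^q_tL^p_x(\R^{1+n}_+)$, its blow-up set is
$$
\B[F]:=\{z\in\R^{1+n}_+:\ S_\alpha F(z)=\infty\}.
$$
The subsets of blow-up sets are exactly the null sets of the capacity
$$
C^{(\alpha)}_{p,q}(E):=\inf\big\{\|F\|_{q,p}^{p\wedge q}:\ F\ge0,\ S_\alpha F\ge1_E\big\};
$$
see \cite[Proposition 2.2(i)]{JXYZ}.

A \emph{gauge} is any nondecreasing function $\phi:(0,\infty)\to(0,\infty)$ with $\phi(0+)=0$. For $0<\delta\le\infty$, let $H^\phi_\delta(E)$ be the infimum of $\sum_j\phi(r_j)$ over all coverings of $E$ by parabolic balls $\{|t-t_j|<r_j^m,\ |x-x_j|<r_j\}$ with $r_j<\delta$. Put $H^\phi:=\lim_{\delta\to0}H^\phi_\delta$, and let $\dim^{(\alpha)}_H$ be the associated Hausdorff dimension. The scaling exponent of the problem is
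$$
\sigma:=\frac np+\frac mq-m.
$$
If $\sigma<0$, H\"older's inequality shows that every blow-up set is empty. We therefore assume that $\sigma\ge0$.

\subsection{The size of the blow-up set}
Our starting point is the following result of Jiang, Xiao, Yang and Zhai.

\begin{theorem}[{\cite[Corollary 1.4]{JXYZ}}]\label{old}
Let $\alpha<1$ and $0\le F\in L^q_tL^p_x(\R^{1+n}_+)$.
\begin{itemize}
\item[(i)] If $\sigma>0$, then $\dim^{(\alpha)}_H\B[F]\le n+m-m(p\wedge q)$.
\item[(ii)] If $\sigma=0$ and $p=q$, then $H^\phi(\B[F])=0$ whenever $\phi(r)=(\ln\frac1r)^{-\gamma}$ near $0$ with $\gamma>p$.
\end{itemize}
\end{theorem}

The bound in (i) is sharp for $p=q$, but it involves only the smaller exponent. The exact answer has three regimes, and we define $d$ and $\theta$ accordingly:
$$
\begin{array}{l|l|l|l}
\text{Case}&\text{range}&d&\theta\\ \hline
\text{I}&p\le q,\ n\ge mp&n+m-mp&p'-1\ \text{ if }p>1;\quad 1\ \text{ if }p=1\\
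\text{II}&p\le q,\ n<mp&q\sigma&q'-1\\
\text{III}&p>q&p\sigma&q'/p
\end{array}
$$
For a gauge $\phi$ put
$$
\tilde\phi(r):=\inf_{0<\lambda\le1}\frac{\phi(\lambda r)}{\lambda^{n+m}},\qquad
\psi(\delta,r):=\inf_{\delta\le\rho\le r}\frac{\tilde\phi(\rho)}{\rho^n}.
$$
Note that $\tilde\phi=\phi$ whenever $\phi(r)/r^{n+m}$ is nonincreasing. Finally, define
$$
\Lambda(\phi):=
\begin{cases}
\displaystyle\int_0^1\Big(\frac{\tilde\phi(r)}{r^d}\Big)^\theta\,\frac{dr}r&\text{in Cases I and II};\\[3mm]
\displaystyle\sup_{0<\delta<1}\ \psi(\delta,1)^{\frac{q'}{p'}-1}\int_\delta^1\psi(\delta,r)^\theta\,r^m\,\frac{dr}r&\text{in Case III}.
\end{cases}
$$

Here is our main result.

\begin{theorem}\label{main}
For an arbitrary gauge $\phi$ the following are equivalent.
\begin{itemize}
\item[(i)] $H^\phi(\B[F])=0$ for every $0\le F\in L^q_tL^p_x(\R^{1+n}_+)$. In other words, $C^{(\alpha)}_{p,q}(E)=0$ implies $H^\phi(E)=0$.
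\item[(ii)] For each bounded $\Omega\subset\R^{1+n}_+$ there is a constant $C$ such that
$$
H^\phi_\infty\big(\{z\in\Omega:\ S_\alpha F(z)>\lambda\}\big)\le C\lambda^{-1}\|F\|_{q,p}\qquad\text{for all }F\ge0,\ \lambda>0.
$$
\item[(iii)] $\Lambda(\phi)<\infty$.
\end{itemize}
\end{theorem}

In Case III one has $(n-d)\theta=m$. Hence the convergence of $\int_0^1(\tilde\phi(r)/r^d)^\theta\,dr/r$ is sufficient for (iii) in this case too, and it is necessary when $\phi(r)/r^n$ is nonincreasing. This leads to the optimal form of Theorem \ref{old}.

\begin{corollary}\label{cor}
Let $F$ range over the nonnegative functions in $L^q_tL^p_x(\R^{1+n}_+)$.
\begin{itemize}
\item[(i)] The maximum of $\dim^{(\alpha)}_H\B[F]$ is attained and equals $d$.
\item[(ii)] Let $\gamma>0$ and let $\phi(r)=r^d(\ln\frac1r)^{-\gamma}$ near $0$. Then $H^\phi(\B[F])=0$ for all $F$ if and only if $\gamma>1/\theta$.
\end{itemize}
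\end{corollary}

For $p\ne q$, the number $d$ equals the bound of Theorem \ref{old}(i) in Case I and is strictly smaller in Cases II and III. For instance, if $n=3$, $\alpha=\frac12$, $p=4$ and $q=2$, the bound drops from $2$ to $1$. On the whole critical line $\sigma=0$ we have $d=0$, and the exact logarithmic threshold is $\max\{p,q\}/q'$.

The supremum in Case III cannot be avoided.

\begin{corollary}\label{notest}
If $p>q$ and $\sigma>0$, there are gauges $\phi_1=\tilde\phi_1$ and $\phi_2=\tilde\phi_2$ which satisfy Theorem \ref{main}(i), while $\max\{\phi_1,\phi_2\}$ does not. Hence that property is not equivalent to any condition of the form $\int_0^1\Theta(r,\tilde\phi(r))\,dr<\infty$ with $\Theta\ge0$.
\end{corollary}

\subsection{The opposite comparison}
Our second theorem determines when a Hausdorff null set must lie in a blow-up set. For small $r$ put
$$
\phi_*(r):=
\begin{cases}
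r^{d_*}&\text{if }\sigma>0;\\
(\ln\frac1r)^{-(p\wedge q)/q'}&\text{if }\sigma=0,
\end{cases}
\qquad
d_*:=
\begin{cases}
n+m-mp&\text{if }p>q,\ n\ge mp;\\
(p\wedge q)\sigma&\text{otherwise}.
\end{cases}
$$

\begin{theorem}\label{conv}
For an arbitrary gauge $\phi$ the following are equivalent.
\begin{itemize}
\item[(i)] For every $E\subset\R^{1+n}_+$, $H^\phi(E)=0$ implies $C^{(\alpha)}_{p,q}(E)=0$.
\item[(ii)] $\liminf_{r\to0}\phi(r)/\phi_*(r)>0$.
\end{itemize}
\end{theorem}

The implication (ii)$\Rightarrow$(i) is essentially contained in \cite[Corollary 1.4]{JXYZ}, applied to $(p,q)$ or to $(p,p)$. The new part is its converse.

Let us place these results in the literature. For Riesz capacities based on $L^p$, the integral test and its sharpness go back to Frostman and to Maz'ya and Havin; see \cite[Chapter 5]{AH}. Polar sets of the heat equation were compared with parabolic Hausdorff measures by Taylor and Watson \cite{TW}. Wolff potentials and capacities for $p=q$ were studied by Nguyen \cite{Ng} for the heat operator and by Shi and Xiao \cite{SX} for the fractional one. On the diagonal, our theorems are the expected analogues of the classical ones.

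The traces of solutions on a time slice form the Besov space $B^{m/q'}_{p,q}(\R^n)$. So, for subsets of a single slice, the problem is closely related to Netrusov's metric estimates of Besov capacities \cite{Ne1,Ne2}. Mixed-norm capacities have since been used for equations that are also fractional in time \cite{LZ} and on product manifolds \cite{LSW}. We are not aware of an earlier determination of the optimal dimension, or of the admissible gauges, for $p\ne q$.

Our proofs use several standard tools: averaging over dyadic grids, Frostman's construction, Cantor sets, and the Muckenhoupt--Wheeden inequality \cite{MW}. The main additional ingredient is Lemma \ref{key}. It expresses the fact that a measure must spread out in time whenever its spatial density is forced down, and that this spreading cannot be undone at smaller scales.

\section{Basics of the dyadic model}

This section contains the upper bound for the energy of Frostman measures and the construction of the extremal sets.

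\subsection{Boxes and gauges}
Fix an integer $\kappa\ge2/m$. For $k\ge0$ put
$$
r_k:=2^{-\kappa k},\qquad \tau_k:=2^{-\lceil\kappa mk\rceil}\approx r_k^m,\qquad X:=2^{\kappa n},\qquad T_k:=\tau_k/\tau_{k+1},
$$
so that $4\le T_k\ls1$. Let $\I_k$ be the family of half-open dyadic intervals of length $\tau_k$. Let $\D_k$ be the family of \emph{boxes} $I\times J$, where $I\in\I_k$ and $J\subset\R^n$ is a half-open dyadic cube of side $r_k$. We say that such a box lies \emph{over} $I$. It has $XT_k$ children in $\D_{k+1}$. We write $Q_0:=[0,1)^{1+n}$.

For $Q\in\D_k$ let $Q^-:=Q-(2\tau_k,0)$. If $z\in\overline Q$ and $z'\in Q^-$, the time coordinate of $z-z'$ lies in $[\tau_k,3\tau_k]$. These ranges are disjoint for different $k$, and \eqref{ker} gives
\begin{equation}\label{back}
\int_{Q^-}K(z-z')\,dz'\gs\tau_k\qquad(z\in\overline Q).
\end{equation}
We also need the elementary inequality (see the proof of \cite[Proposition 2.2(iii)]{JXYZ})
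\begin{equation}\label{sup}
\big\|\sup_jF_j\big\|_{q,p}^{p\wedge q}\le\sum_j\|F_j\|_{q,p}^{p\wedge q}\qquad(F_j\ge0).
\end{equation}
For $y>0$, let $[y]$ be the largest integer power of $2$ not exceeding $y$. Any upper or lower bound for $y/y'$ by an integer power of $2$ is inherited by $[y]/[y']$.

The function $\tilde\phi\le\phi$ is nondecreasing, and $\tilde\phi(r)/r^{n+m}$ is nonincreasing. A parabolic ball of radius $r$ is covered by $\ls\lambda^{-n-m}$ balls of radius $\lambda r$, so $H^\phi_\delta\approx H^{\tilde\phi}_\delta$ for all $\delta$. If $\tilde\phi$ vanishes at one point, it vanishes identically, and all three statements of Theorem \ref{main} hold. Thus, in proving that theorem, we may assume that $\phi=\tilde\phi$ and $\phi(1)=1$. For such a gauge put
$$
\phi_k:=\Big[\phi\big((\tau_kr_k^n)^{\frac1{n+m}}\big)\Big]\approx\phi(r_k),\qquad
w_k:=\frac{\phi_k}{r_k^n},\qquad w_{k,L}:=\min_{k\le j\le L}w_j,\qquad\omega_k:=w_{0,k}.
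$$
All these numbers are powers of $2$, $\phi_0=w_0=1$, and
\begin{equation}\label{ratio}
1\le\frac{\phi_k}{\phi_{k+1}}\le XT_k,\qquad
\frac1{T_k}\le\frac{w_{k+1}}{w_k}\le X,\qquad
1\le\frac{\omega_k}{\omega_{k+1}}\le T_k.
\end{equation}
Since $\phi(r)\approx\phi_k$ on $[r_{k+1},r_k]$, the quantity $\Lambda(\phi)$ is finite if and only if
\begin{equation}\label{Sigma}
\Sigma:=
\begin{cases}
\sum_kw_k&\text{in Case I with }p=1;\\[1mm]
\sum_k\tau_kw_k^{p'-1}&\text{in Case I with }p>1;\\[1mm]
\sum_k\tau_kr_k^{-nq'/p}\phi_k^{q'-1}&\text{in Case II};\\[1mm]
\sup_L\ \omega_L^{q'/p'-1}\sum_{k\le L}\tau_kw_{k,L}^\theta&\text{in Case III}
\end{cases}
\end{equation}
is finite.

\subsection{The energy of a Frostman measure}
For a finite positive measure $\mu$ define
$$
g_k:=\sum_{Q\in\D_k}\frac{\mu(Q)}{r_k^n}1_Q,\qquad P\mu:=\sum_{k\ge0}g_k.
$$
Let $\mu_\zeta$ be the translate of $\mu$ by $\zeta$, and put
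$$
\Pi_k(t,x):=r_k^{-n}\Big(1-\frac{|t|}{\tau_k}\Big)_+\prod_{i=1}^n\Big(1-\frac{|x_i|}{r_k}\Big)_+.
$$

\begin{lemma}\label{red}
If $\mu$ is carried by $\{t\le T\}$ and $F\ge0$, then
$$
\int S_\alpha F\,d\mu\le C_T\|F\|_{q,p}\Big(\mu(\R^{1+n})+\Big\|\sum_k\Pi_k*\mu\Big\|_{q',p'}\Big).
$$
Moreover, $\|\sum_k\Pi_k*\mu\|_{q',p'}\le\sup_{\zeta\in Q_0}\|P\mu_\zeta\|_{q',p'}$.
\end{lemma}

\begin{proof}
Let $0<t\le T$. Consider the largest $k$, if there is one, with $t\le\tau_k/2$ and $|x|\le r_k/2$. By \eqref{ker}, $K(t,x)\ls r_k^{-n}\ls\Pi_k(t,x)$. If there is no such $k$, then $K(t,x)\ls T(1+|x|)^{-n-m}$. The first assertion now follows from Fubini's theorem and H\"older's inequality.

The set of $\zeta\in Q_0$ for which $z+\zeta$ and $z'+\zeta$ lie in the same box of $\D_k$ has measure $r_k^n\Pi_k(z-z')$. Hence $\sum_k\Pi_k*\mu(z)=\int_{Q_0}P\mu_\zeta(z+\zeta)\,d\zeta$, and Minkowski's inequality gives the second assertion.
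\end{proof}

In the rest of this subsection, $\mu$ is a measure on $Q_0$ such that
\begin{equation}\label{frost}
\mu(Q)\le\phi_k\qquad(Q\in\D_k,\ k\ge0).
\end{equation}
Thus $g_k\le w_k$. Only intervals $I\subset[0,1)$ will be considered, and we write $\hat I:=I\times[0,1)^n$. For $I\in\I_k$ and $j\le k$, the slab $\hat I$ is covered by $r_j^{-n}$ boxes of $\D_j$. Therefore
\begin{equation}\label{slab}
\mu(\hat I)\le\omega_k\qquad(I\in\I_k).
\end{equation}

For $\lambda\in\{1,2,4,\dots\}$, an \emph{excursion of height} $\lambda$ is a maximal nonempty interval $e=[k_e,k_e')$ of integers, possibly infinite, on which $w_k>\lambda$. We denote its height by $\lambda_e$, and regard excursions of different heights as different. Since $w_0=1$, we have $k_e\ge1$ and
\begin{equation}\label{const}
\omega_k=\omega_{k_e-1}\qquad(k\in e).
\end{equation}
By \eqref{ratio}, at most $\kappa n$ excursions begin at any given integer. Put
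$$
G_e:=\Big\{z:\ \sup_{k\in e}g_k(z)>2\lambda_e\Big\},\qquad
b_{e,I}:=\frac{\mu(G_e\cap\hat I)}{\omega_{k_e}}\quad(I\in\I_{k_e}).
$$

\begin{lemma}\label{key}
Let $\eta>0$ and $\pi_e:=\sum_{I\in\I_{k_e}}\omega_{k_e}b_{e,I}^{1+\eta}$. Then $\sum_{e\in\mathcal A}\pi_e\le C_\eta$ for every family $\mathcal A$ of pairwise disjoint excursions.
\end{lemma}

\begin{proof}
We may assume that $\mathcal A$ is finite. List its members in increasing order as $e_i=[k_i,k_i')$, $i\ge1$, with heights $\lambda_i$ and sets $G_i:=G_{e_i}$. Put $k_0':=0$, $V_0:=0$ and $V_i:=1_{G_1}+\dots+1_{G_i}$. We claim that
\begin{equation}\label{claim}
\int_{\hat I}2^{V_{i-1}/2}\,d\mu\le4\omega_{k_i}\qquad(I\in\I_{k_i}).
\end{equation}

Fix $t\in I$. Regard all functions as random variables of $x\in[0,1)^n$, with Lebesgue measure as the probability. Let $\F_k$ be generated by the dyadic cubes of side $r_k$. The intervals containing $t$ are nested, so $(g_k)$ is a nonnegative supermartingale with $g_0\le1$.

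For $1\le a<i$, let $\varsigma_a$ be the first $k\in e_a$ with $g_k>2\lambda_a$, and let $\varsigma_a:=k_a'$ if there is none. Put $Z_a:=2^{V_{a-1}}g_{\varsigma_a}$. Since $g_{k_a'}\le w_{k_a'}\le\lambda_a$, we have
\begin{equation}\label{m1}
2^{V_a}g_{k_a'}\le Z_a.
\end{equation}
Optional stopping gives
\begin{equation}\label{m2}
\E[Z_a\mid\F_l]\le2^{V_{a-1}}g_l\qquad(k_{a-1}'\le l\le k_a).
\end{equation}
Thus $(Z_a)$ is a supermartingale for $(\F_{k_a'})$, with $\E Z_1\le1$. If $V_a=v>V_{a-1}$, then $Z_a>2^v$ because $\lambda_a\ge1$. By the maximal inequality, the event $\{V_{i-1}\ge v\}$ has probability at most $2^{-v}$. Hence
$$
\E\,2^{V_{i-1}/2}\le\sum_{v\ge0}2^{-v/2}<4.
$$

Choose $j<k_i$ with $w_j=\omega_{k_i}$. As $w_j\le1$, the integer $j$ lies in no excursion. So $k_b'\le j<k_{b+1}$ for some $0\le b<i$, and $V_b$ is $\F_j$-measurable. The supermartingale property of $(g_k)$, followed by repeated use of \eqref{m1} and \eqref{m2}, yields
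$$
\E[2^{V_{i-1}}g_{k_i}\mid\F_j]\le2^{V_b}g_j.
$$
Since $V_{i-1}/2\le V_{i-1}-V_b/2$, it follows that
$$
\E[2^{V_{i-1}/2}g_{k_i}]\le\E[2^{V_b/2}g_j]\le4w_j.
$$
This is \eqref{claim}, because $V_{i-1}$ is constant on the boxes of $\D_{k_i}$.

H\"older's inequality and \eqref{claim} give
$$
\mu(G_i\cap\hat I)^{1+\eta}\le(4\omega_{k_i})^\eta\int_{G_i\cap\hat I}2^{-\eta V_{i-1}/2}\,d\mu.
$$
Consequently,
\[
\sum_i\pi_{e_i}\le4^\eta\int\sum_i1_{G_i}2^{-\eta V_{i-1}/2}\,d\mu\le4^\eta\sum_{v\ge0}2^{-\eta v/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{energy}
If $\Sigma<\infty$, then $\|P\mu\|_{q',p'}$ is bounded uniformly over all measures $\mu$ on $Q_0$ satisfying \eqref{frost}.
\end{proposition}

\begin{proof}
\emph{Cases I and II.} Put $W_k:=\sum_{j\le k}w_j$. By the mean value theorem,
$$
(P\mu)^{q'}\le q'\sum_kW_k^{q'-1}g_k.
$$
Here $p'/q'\ge1$, and for $t\in I\in\I_k$ we have $\|g_k(t,\cdot)\|_{p'/q'}\le\mu(\hat I)\,r_k^{-n(1-q'/p')}$. Taking the $L^{p'/q'}_x$ norm and integrating in $t$, we get
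\begin{equation}\label{easy}
\|P\mu\|_{q',p'}^{q'}\ls\sum_k\tau_kr_k^{-n(1-q'/p')}W_k^{q'-1}.
\end{equation}
The weights $\tau_kr_k^{-n(1-q'/p')}$ are comparable to a decreasing geometric sequence when $p=q$. The same holds in Case II, since $1-q'/p'\le1/p$. For every $\epsilon>0$ we have $W_k^{q'-1}\ls\sum_{j\le k}2^{\epsilon(k-j)}w_j^{q'-1}$. So in these two situations $W_k$ may be replaced by $w_k$ in \eqref{easy}, and the resulting sum is $\Sigma$.

In Case I we have $\|P\mu\|_{q',p'}\le\|P\mu\|_{p',p'}$, because $P\mu$ vanishes outside $Q_0$. For $p>1$ we apply the diagonal estimate just proved. For $p=1$ we use $P\mu\le\sum_kw_k$.

\smallskip
\emph{Case III.} Now $1<q<p<\infty$. Put $s:=q'/p'>1$, so that $\theta=s(p'-1)$.

\emph{Step 1: reduction to $g^*:=\sup_kg_k$.} This is a dyadic Muckenhoupt--Wheeden argument. For $F\ge0$ let $\langle F\rangle_Q$ be its mean over a box $Q\subset Q_0$, and let $\mathrm MF:=\sup_Q\langle F\rangle_Q1_Q$. Write $\tau_Q:=\tau_k$ for $Q\in\D_k$. Then
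$$
\sum_{Q'\subset Q}\tau_{Q'}\mu(Q')\le2\tau_Q\mu(Q)\le2\int_Qg^*.
$$
Applying this to the maximal boxes with $\langle F\rangle_Q>\lambda$ gives
$$
\int F\,P\mu=\int_0^\infty\sum_{Q:\,\langle F\rangle_Q>\lambda}\tau_Q\mu(Q)\,d\lambda\le2\int g^*\,\mathrm MF.
$$
The operator $\mathrm M$ is dominated by the composition of the Hardy--Littlewood maximal operators in $t$ and in $x$. It is therefore bounded on $L^q_tL^p_x$, by the vector-valued maximal theorem \cite{FS}. Duality gives $\|P\mu\|_{q',p'}\ls\|g^*\|_{q',p'}$.

\emph{Step 2: integration in $x$.} For $\lambda\in\{1,2,4,\dots\}$, the set $\{g^*>2\lambda\}$ is the union of the $G_e$ with $\lambda_e=\lambda$. Each $G_e$ is a disjoint union of boxes $I'\times J$, of generations belonging to $e$, with $\mu(I'\times J)>2\lambda_e|J|$. If $t\in I\in\I_{k_e}$, those with $t\in I'$ lie in $G_e\cap\hat I$. Thus
$$
|\{x:(t,x)\in G_e\}|\le\frac{\mu(G_e\cap\hat I)}{2\lambda_e}.
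$$
It follows that $\int g^*(t,x)^{p'}dx\ls1+h(t)$ for $0\le t<1$, where
$$
h:=\sum_e\sum_{I\in\I_{k_e}}\lambda_e^{p'-1}\omega_{k_e}b_{e,I}1_I.
$$
It remains to show that $\|h\|_s^s\ls\Sigma$.

\emph{Step 3: integration in $t$.} Put $u_k:=\omega_k/\tau_k$. This sequence is nondecreasing by \eqref{ratio}, and $u_{k_e}\ge4u_{k_e-1}$ by \eqref{const}. Let $I_0\in\I_j$ and $k_e\ge j$. The Cauchy--Schwarz inequality and \eqref{slab} give
$$
\sum_{I\in\I_{k_e},\,I\subset I_0}|I|\,b_{e,I}^{1/2}\le|I_0|^{1/2}\Big(\frac{\mu(\hat I_0)}{u_{k_e}}\Big)^{1/2}\le|I_0|\Big(\frac{u_j}{u_{k_e}}\Big)^{1/2}.
$$
Boundedly many excursions begin at each integer, so the sum of these quantities over all $e$ with $k_e\ge j$ is $\ls|I_0|$. By the dyadic Carleson embedding theorem,
$$
\sum_e\sum_{I\in\I_{k_e}}|I|\,b_{e,I}^{1/2}\langle f\rangle_I^{s'}\ls\|f\|_{s'}^{s'}\qquad(f\ge0).
$$
Take $\eta:=(s-1)/2$, so that $\frac{1+\eta}s+\frac1{2s'}=1$. H\"older's inequality now gives
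$$
\int hf\,dt\ls\Big(\sum_e\sum_{I\in\I_{k_e}}|I|\,\lambda_e^\theta\,\omega_{k_e}^s\,b_{e,I}^{1+\eta}\Big)^{1/s}\|f\|_{s'}.
$$
With $\pi_e$ as in Lemma \ref{key}, this means that
$$
\|h\|_s^s\ls\sum_ec_e\pi_e,\qquad c_e:=\omega_{k_e}^{s-1}\tau_{k_e}\lambda_e^\theta.
$$

\emph{Step 4: summation over the excursions.} An excursion $e$ is contained in exactly one excursion of each height $\lambda\le\lambda_e$. Call these its ancestors, with $e$ itself included. If two excursions meet, one is an ancestor of the other.

Let $\Gamma_e$ be the sum of $c_{e'}$ over the ancestors $e'$ of $e$, and let $L:=k_e$. Each ancestor satisfies $\lambda_{e'}<w_{k_{e'},L}$, and $\omega_{k_{e'}}=\omega_L$ by \eqref{const}. Hence
$$
\Gamma_e\le\kappa n\,\omega_L^{s-1}\sum_{k\le L}\tau_kw_{k,L}^\theta\le\kappa n\Sigma.
$$
If $e'\ne e$ is an ancestor of $e$, then $\Gamma_{e'}\le\Gamma_e-c_e$. So for each $y>0$ the family $\mathcal A_y:=\{e:\Gamma_e-c_e<y\le\Gamma_e\}$ consists of pairwise disjoint excursions. By Lemma \ref{key},
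\[
\sum_ec_e\pi_e=\int_0^{\kappa n\Sigma}\sum_{e\in\mathcal A_y}\pi_e\,dy\ls\Sigma.\qedhere
\]
\end{proof}

\subsection{Homogeneous Cantor sets}\label{cantor}
Call a pair of sequences $A_k,B_k\in\{1,2,4,\dots\}$ \emph{admissible} if, with $N_k:=A_kB_k$,
$$
A_0=B_0=1,\qquad A_k\le A_{k+1}\le T_kA_k,\qquad B_{k+1}\le XB_k,\qquad N_k\le N_{k+1}.
$$
The sequence $B_k$ is allowed to decrease, so the sets below need not be products.

Starting from the box $[2,3)\times[0,1)^n$, we select inductively $A_k$ intervals of $\I_k$, and $B_k$ boxes of $\D_k$ over each of them. Put $a:=A_{k+1}/A_k$ and $b:=N_{k+1}/N_k$. Let $I\in\I_k$ be selected, and let $Q^i$, $1\le i\le B_k$, be the selected boxes over $I$. Select $a$ children $I^1,\dots,I^a$ of $I$, numbered from left to right.
\begin{itemize}
\item If $b\ge a$, select $b/a\le X$ children of each $Q^i$ over each $I^j$.
\item If $b<a$, select one child of $Q^i$ over $I^j$ whenever $i\equiv j\pmod{a/b}$. Note that $a/b=B_k/B_{k+1}$ divides both $a$ and $B_k$.
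\end{itemize}
In both cases each $Q^i$ has $b$ selected children, and $B_{k+1}$ boxes are selected over each $I^j$.

Let $E_k$ be the closure of the union of the selected boxes of $\D_k$, and let $E:=\bigcap_kE_k$. Choose a branch of selected boxes at random, uniformly at each step, and let $\mu_E$ be the law of its limit point. This is a probability measure on $E$, and
\begin{equation}\label{mass}
\mu_E(Y)\ls1/N_k\qquad\text{for every parabolic ball $Y$ of radius $\ls r_k$}.
\end{equation}
Put
\begin{equation}\label{eps}
\ell_k:=A_k\tau_k,\qquad
\ve_k:=\frac{\tau_k}{\|1_{E_k}\|_{q,p}}=\tau_k\ell_k^{-1/q}(B_kr_k^n)^{-1/p}\approx r_k^{-\sigma}A_k^{-1/q}B_k^{-1/p}.
\end{equation}
The sequence $\ell_k$ is nonincreasing. Let $R:=\{0\}\cup\{k\ge1:\ell_k<\ell_{k-1}\}$. From each element of $R$ to the next, $\ell_k$ drops by a factor of at least $2$.

\begin{proposition}\label{sets}
\begin{itemize}
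\item[(i)] In each of the following situations there is $0\le F\in L^q_tL^p_x(\R^{1+n}_+)$ with $\mu_E(\B[F])=1$:
\begin{itemize}
\item[(a)] $p>1$ and $\sum_k\ve_k^{(p\wedge q)'}=\infty$;
\item[(b)] $\sum_{k\in R}\ve_k^{q'}=\infty$;
\item[(c)] $p=1$, $\ell_k=1$ for all $k$, and $\sum_k\ve_k=\infty$.
\end{itemize}
\item[(ii)] If $\sum_k\ve_k<\infty$, or if $R$ contains every $k$ and $\sum_k\ve_k^{q'}<\infty$, then $C^{(\alpha)}_{p,q}(E)>0$.
\end{itemize}
\end{proposition}

\begin{proof}
We first note that if $1<\varrho<\infty$, $\beta_k\ge0$, and $Y_k\subset\R$ satisfy $|Y_k|\le3\ell_k$, then
\begin{equation}\label{lac}
\Big\|\sum_{k\in R}\beta_k1_{Y_k}\Big\|_\varrho^\varrho\ls\sum_{k\in R}\beta_k^\varrho\ell_k.
\end{equation}
Indeed, let $f^{**}(y)$ be the mean over $(0,y)$ of the decreasing rearrangement of $f\ge0$. Then $\int_{Y_k}f\le3\ell_kf^{**}(\ell_k)$. The intervals $(\ell_k/2,\ell_k]$, $k\in R$, are disjoint, so Hardy's inequality gives $\sum_{k\in R}\ell_kf^{**}(\ell_k)^{\varrho'}\ls\|f\|_{\varrho'}^{\varrho'}$. Now \eqref{lac} follows by duality.

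(i) Given $y_k\ge0$, put
$$
F_k:=y_k\ve_k\tau_k^{-1}1_{E_k-(2\tau_k,0)},\qquad F:=\sup_kF_k.
$$
Then $\|F_k\|_{q,p}=y_k$. By \eqref{back} and the disjointness of the time ranges, $S_\alpha F\gs\sum_ky_k\ve_k$ on $E$.

In (a), choose $y_k$ with $\sum y_k^{p\wedge q}<\infty=\sum y_k\ve_k$. Then $\|F\|_{q,p}<\infty$ by \eqref{sup}.

In (b), choose $y_k$ vanishing off $R$, with $\sum y_k^q<\infty=\sum y_k\ve_k$. The function $t\mapsto\|F_k(t,\cdot)\|_p$ is, almost everywhere, $y_k\ell_k^{-1/q}$ times the indicator of a set of measure $\ell_k$. So $\|F\|_{q,p}<\infty$ by \eqref{lac}.

In (c) we use different functions. Here $\ve_k=1/(N_kr_k^n)$. Call $k$ \emph{branching} if $N_{k+1}>N_k$. There are infinitely many such $k$, and $\ve_{k+1}=X\ve_k$ for all other $k$. Hence the sum of $\ve_k$ over the branching indices diverges.

At a branching step $a=T_k$ and $b\ge2$. By construction, each selected box then has the same number of selected children over $I^j$ as over $I^{j+a/2}$, for $j\le a/2$. Let $(Q^{(k)})$ be the random branch and $z$ its limit point. For branching $k$, let $\xi_k=1$ if $Q^{(k+1)}$ lies in the later half of $Q^{(k)}$, and let $\xi_k=0$ otherwise. These are independent fair bits. So $\sum\xi_k\ve_k=\infty$ almost surely, by symmetry and the zero-one law.

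If $\xi_k=1$, then $Q^{(k+1)}$ has a selected sibling whose time interval is earlier by $\tau_k/2$. For $z'$ in this sibling, the time coordinate of $z-z'$ lies in $[\tau_k/4,3\tau_k/4]$, so $K(z-z')\gs r_k^{-n}$. The siblings obtained for different $k$ are disjoint. The function $\Phi_L:=1_{E_L}/|E_L|$ satisfies $\|\Phi_L\|_{q,1}=1$, and for $k<L$ its integral over the sibling is $1/N_{k+1}\approx1/N_k$. Therefore
$$
S_\alpha\Phi_L(z)\gs\sum_{k<L,\ k\text{ branching}}\xi_k\ve_k\longrightarrow\infty\qquad\text{almost surely}.
$$
Choose $L_i$ with $\mu_E(\{S_\alpha\Phi_{L_i}<2^i\})<2^{-i}$. By the Borel--Cantelli lemma, $F:=\sum_i2^{-i}\Phi_{L_i}$ has the required property.

(ii) By \eqref{mass}, $\Pi_k*\mu_E\ls1/(N_kr_k^n)$. This function vanishes outside the union of $3^{n+1}$ translates of $E_k$, with time shifts $0$ and $\pm\tau_k$. Hence, for almost every $t$,
$$
\|\Pi_k*\mu_E(t,\cdot)\|_{p'}\ls\frac{(B_kr_k^n)^{1/p'}}{N_kr_k^n}1_{Y_k}(t)=\ve_k\ell_k^{-1/q'}1_{Y_k}(t),\qquad|Y_k|\le3\ell_k.
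$$
The triangle inequality under the first hypothesis, or \eqref{lac} under the second, gives $\|\sum_k\Pi_k*\mu_E\|_{q',p'}<\infty$. By Lemma \ref{red}, $\int S_\alpha F\,d\mu_E\ls\|F\|_{q,p}$ for all $F\ge0$. So $E$ has positive capacity.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{conv} and Corollaries \ref{cor}--\ref{notest}}

We now combine Propositions \ref{energy} and \ref{sets}.

\subsection{Proof of Theorem \ref{main}}
As explained in Section 2, we assume that $\phi=\tilde\phi$ and $\phi(1)=1$.

\smallskip
(iii)$\Rightarrow$(ii). Suppose that $\mu$ is carried by one box of $\D_0$ and satisfies \eqref{frost}. Every translate of $\mu$ is carried by $2^{n+1}$ boxes of $\D_0$ and satisfies \eqref{frost} up to the factor $2^{n+1}$. Lemma \ref{red} and Proposition \ref{energy} therefore give
\begin{equation}\label{trace}
\int S_\alpha F\,d\mu\le C\|F\|_{q,p},
\end{equation}
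where $C$ depends on the box but not on $\mu$ or $F$.

We finish by Frostman's construction. Fix $Q^*\in\D_0$ in $\{t\ge0\}$ and let $U:=Q^*\cap\{S_\alpha F>\lambda\}$. As $S_\alpha F$ is lower semicontinuous, $U$ is a union of boxes. For $Q\in\D_L$, put $M_L(Q):=\phi_L$ if $Q\subset U$, and $M_L(Q):=0$ otherwise. For $Q\in\D_k$ with $k<L$, put
$$
M_L(Q):=\min\Big\{\phi_k,\sum_{Q'\text{ child of }Q}M_L(Q')\Big\}.
$$
By \eqref{ratio}, $M_L(Q)=\phi_k$ whenever $Q\subset U$. Hence $M_L(Q)$ is nondecreasing in $L$, and its limit $M(Q)$ satisfies the same recursion.

Distribute the mass $M_L(Q^*)$ from parents to children in proportion to $M_L$, and then uniformly inside the boxes of $\D_L$. The resulting measure is carried by $U$. It satisfies \eqref{frost} for $k\le L$ by construction, and for $k>L$ by \eqref{ratio}. Applying \eqref{trace} and letting $L\to\infty$, we get $\lambda M(Q^*)\le C\|F\|_{q,p}$.

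Consider the maximal boxes among those $Q\in\D_k$, $k\ge0$, with $M(Q)=\phi_k$. They cover $U$. On every box strictly containing one of them, $M$ is the sum of its values on the children. So their values $\phi_k$ add up to at most $M(Q^*)$. Hence $H^\phi_\infty(U)\ls M(Q^*)$. Since $\Omega$ meets only finitely many boxes of $\D_0$, (ii) follows.

\smallskip
(ii)$\Rightarrow$(i). Letting $\lambda\to\infty$ gives $H^\phi_\infty(\B[F]\cap\Omega)=0$ for every bounded $\Omega$. The set functions $H^\phi_\infty$ and $H^\phi$ have the same null sets.

\smallskip
(i)$\Rightarrow$(iii). Suppose that $\Sigma=\infty$. We shall find an admissible pair with $N_k\ge1/\phi_k$ to which Proposition \ref{sets}(i) applies. By \eqref{mass}, $\mu_E$ then gives mass $\ls\phi(r)$ to every ball of radius $r\le1$. So $H^\phi(\B[F])\gs\mu_E(\B[F])=1$, and (i) fails.

\emph{Case I.} Take $A_k:=1/\tau_k$ and $B_k:=\max\{1,\tau_k/\phi_k\}$. This pair is admissible by \eqref{ratio}, and
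$$
\ve_k=\min\big\{\tau_kr_k^{-n/p},\ \tau_k^{1/p'}w_k^{1/p}\big\}.
$$
The first entry is $\gs1$, because $n\ge mp$. Thus $\Sigma=\infty$ gives condition (a) if $p>1$ and condition (c) if $p=1$.

\emph{Case II.} Take
$$
N_k:=\frac1{\phi_k},\qquad A_k:=\frac1{\tau_k}\min_{j\le k}\frac{\tau_j}{\phi_j},\qquad B_k:=\frac{N_k}{A_k}.
$$
Then $A_{k+1}=\min\{T_kA_k,N_{k+1}\}$ and $B_{k+1}=\max\{N_{k+1}/(T_kA_k),1\}\le XB_k$, so the pair is admissible. The $k$th term of $\Sigma$ is
$$
x_k:=(\tau_kr_k^{-n/p})^{q'}(\phi_k/\tau_k)^{q'-1}.
$$
For $j\in R$ we have $B_j=1$ and $\ve_j^{q'}=x_j$. For any $k$, let $j$ be the last element of $R$ not exceeding $k$. Then $\phi_k/\tau_k\le\phi_j/\tau_j$, whence $x_k\ls(r_k/r_j)^{(m-n/p)q'}x_j$. As $m>n/p$, we obtain $\Sigma\ls\sum_{j\in R}\ve_j^{q'}$. So (b) holds.

\emph{Case III.} By a \emph{string} we mean a finite or infinite sequence of pairs $(A_k,v_k)$ of powers of $2$ such that
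$$
A_0=v_0=1,\qquad1\le\frac{A_{k+1}}{A_k}\le T_k,\qquad1\le\frac{v_{k+1}}{v_k}\le X,\qquad v_k\le A_kw_k.
$$
With $B_k:=1/(v_kr_k^n)$, an infinite string gives an admissible pair for which
$$
N_k\ge1/\phi_k,\qquad\ve_k^{q'}=\tau_kA_k^{-q'/q}v_k^\theta.
$$
In view of (a), it suffices to find a string with $\sum_k\ve_k^{q'}=\infty$.

For each $L$, the formulas
$$
A_k':=1/\omega_k,\qquad v_k':=w_{k,L}/\omega_L\qquad(0\le k\le L)
$$
define a string. The ratio conditions follow from \eqref{ratio}. For the last condition, note that $\omega_L=\min\{\omega_k,w_{k,L}\}$. So either $v_k'=1$ or $v_k'=w_{k,L}/\omega_k$, and both values are at most $w_k/\omega_k$. Since $q'/q-\theta=q'/p'-1$, the corresponding numbers $\ve_k'$ satisfy
\begin{equation}\label{big}
\sum_{k\le L}(\ve_k')^{q'}\ge\omega_L^{q'/p'-1}\sum_{k\le L}\tau_kw_{k,L}^\theta.
\end{equation}
The right side is unbounded in $L$, because $\Sigma=\infty$.

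Now let $(A_k,v_k)_{k\le j}$ be any finite string. Put $D:=X^j/\tau_j$, take $L>j$, and define
$$
A_k:=\min\{A_j\tau_j/\tau_k,\ DA_k'\},\qquad v_k:=\max\{v_j,\ v_k'/D\}\qquad(j\le k\le L).
$$
These formulas return the given values at $k=j$, and they respect the ratio conditions. Since $w_k/\tau_k$ is nondecreasing and $A_k'\le1/\tau_k$, we have
$$
v_j\le A_j\frac{\tau_j}{\tau_k}w_k,\qquad\frac{v_k'}D\le\frac{\tau_j}{\tau_k}w_k,\qquad v_k\le Dv_k'\le DA_k'w_k.
$$
Thus $v_k\le A_kw_k$, and we have extended the string up to $L$.

For $j<k\le L$ we have $\ve_k\ge D^{-2}\ve_k'$. The terms with $k\le j$ on the left of \eqref{big} are bounded independently of $L$. So, for a suitable $L$, the extension increases $\sum\ve_k^{q'}$ by at least $1$. Repeating this step produces the required infinite string. \qed

\subsection{Proof of Corollary \ref{cor}}
In (ii) we may replace $\phi$ on $(0,1]$ by $r^d(\ln\frac cr)^{-\gamma}$ with $c$ large, since this does not change the null sets. We always have $d<n+m$, and $d<n$ in Case III. So $\phi(r)/r^{n+m}$ is nonincreasing on $(0,1]$, and in Case III so is $\phi(r)/r^n$. In every case, therefore,
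$$
\Lambda(\phi)\approx\int_0^1\Big(\ln\frac cr\Big)^{-\gamma\theta}\frac{dr}r,
$$
and Theorem \ref{main} gives (ii). Any $\gamma>1/\theta$ shows that all blow-up sets have dimension at most $d$. The choice $\gamma=1/\theta$ produces one of dimension at least $d$. \qed

\subsection{Proof of Corollary \ref{notest}}
Here $0<d<n$ and $\theta=m/(n-d)>m/n$. Put $\beta:=d/(n+m)$ and $c:=m\beta(\theta-m/n)>0$. To a sequence $1\ge\rho_1>\rho_2>\dots\to0$ we associate the gauge
$$
\phi(r):=\sup_i\rho_i^d\min\{1,(r/\rho_i)^{n+m}\}=\tilde\phi(r).
$$
Put $w(r):=\phi(r)/r^n$, $\chi_i:=\rho_{i+1}/\rho_i$, $a_0:=1$, and
$$
a_i:=\rho_i\chi_i^\beta,\qquad b_i:=\rho_i\chi_i^{-m\beta/n},\qquad v_i:=\rho_i^{d-n}\chi_i^{m\beta}.
$$
Then $w$ is the supremum of the unimodal functions
$$
w^{(i)}(r):=\rho_i^{d-n}\min\{(r/\rho_i)^m,(\rho_i/r)^n\},
$$
and $w=w^{(i)}$ on $[a_i,a_{i-1}]$. Moreover,
$$
w^{(i)}(a_i)=w^{(i)}(b_i)=v_i,\qquad v_i^\theta b_i^m=\chi_i^c.
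$$

If $\delta\le a_i\le r\le a_{i-1}$, then $\psi(\delta,r)\le\min\{v_i,\rho_i^dr^{-n}\}$. So this interval contributes $\ls v_i^\theta b_i^m=\chi_i^c$ to the integral in $\Lambda(\phi)$. The interval containing $\delta$ contributes at most $\int_0^\infty w^{(i)}(r)^\theta r^{m-1}dr$, which is finite and independent of $i$. Since $\psi(\delta,1)\le1$, we conclude that
\begin{equation}\label{hump}
\Lambda(\phi)\ls1+\sum_i\chi_i^c.
\end{equation}

Now take $\rho_i:=(i!)^{-1/c}$. Let $\phi_1$ and $\phi_2$ be the gauges of its odd and even subsequences, so that $\phi=\max\{\phi_1,\phi_2\}$. Since $(\rho_{i+2}/\rho_i)^c=\frac1{(i+1)(i+2)}$, both $\Lambda(\phi_1)$ and $\Lambda(\phi_2)$ are finite by \eqref{hump}.

For the full sequence, $\chi_i^c=1/(i+1)$, $v_{i+1}/v_i\to\infty$ and $b_{i+1}/b_i\to0$. Hence $\inf_{(0,1]}w>0$. For all $i$ beyond some $i_0$, we also have $w\ge v_i$ on $(0,b_i]$, and the intervals $(b_i/2,b_i)$ are disjoint subsets of $(0,1)$. Letting $\delta\to0$ gives
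$$
\Lambda(\phi)\gs\sum_{i>i_0}v_i^\theta b_i^m=\sum_{i>i_0}\frac1{i+1}=\infty.
$$
Theorem \ref{main} yields the first assertion. The second follows from the inequality $\Theta(r,\phi(r))\le\Theta(r,\phi_1(r))+\Theta(r,\phi_2(r))$. \qed

\subsection{Proof of Theorem \ref{conv}}
(ii)$\Rightarrow$(i). Under (ii), $H^\phi(E)=0$ implies $H^{\phi_*}(E)=0$. Suppose first that $p\le q$ or $n<mp$.

For $Q\in\D_k$ put $f_Q:=\tau_k^{-1}1_{Q^-}$, so that $\|f_Q\|_{q,p}\approx r_k^\sigma$. If $\sigma>0$, let $F_Q:=f_Q$. If $\sigma=0$, let $F_Q$ be the average of $f_{Q'}$ over the $k+1$ boxes $Q'\supset Q$. These functions have disjoint supports in time, so $\|F_Q\|_{q,p}\approx(k+1)^{-1/q'}$. In both situations, for $k\ge1$,
$$
\|F_Q\|_{q,p}^{p\wedge q}\approx\phi_*(r_k),\qquad K*F_Q\gs1\ \text{ on }Q,
$$
the latter by \eqref{back}.

For each $i$, cover $E$ by boxes $Q_{ij}\subset\{t\ge0\}$ with $\sum_j\|F_{Q_{ij}}\|_{q,p}^{p\wedge q}<2^{-i}$. By \eqref{sup}, the function $F:=\sum_i\sup_jF_{Q_{ij}}$ has finite norm, and $K*F=\infty$ on $E$. It is supported in $\{t\ge-2\}$. By \eqref{ker} and H\"older's inequality, its part in $\{t\le0\}$ contributes a finite amount to $K*F$ at each point of $\R^{1+n}_+$. Hence $E\subset\B[F1_{\{t>0\}}]$.

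If $p>q$ and $n\ge mp$, we apply what was just proved to the pair $(p,p)$, which has the same $\phi_*$. This gives $0\le F\in L^p(\R^{1+n}_+)$ with $E\subset\B[F]$. The function $e^{-t}F$ belongs to $L^q_tL^p_x$ and has the same blow-up set.

\smallskip
(i)$\Rightarrow$(ii). Suppose that (ii) fails. Since $\phi$ is nondecreasing and $\phi_*(r_{k+1})\approx\phi_*(r_k)$, there are integers $0=k_0<k_1<k_2<\cdots$ with $\phi(r_{k_i})\le4^{-i}\phi_*(r_{k_i})$ for $i\ge1$. We shall find an admissible pair to which Proposition \ref{sets}(ii) applies and for which
\begin{equation}\label{few}
N_{k_i}\phi_*(r_{k_i})\ls2^i.
\end{equation}
The corresponding set $E$ has positive capacity, while $H^\phi(E)\ls\liminf_iN_{k_i}\phi(r_{k_i})=0$. So (i) fails.

\emph{The case $\sigma>0$.} For a small $\eta>0$ put $y_k:=\min_{i\ge0}2^{i+\eta|k-k_i|}$. Then
$$
y_0=1\le y_k,\qquad y_{k_i}\le2^i,\qquad2^{-\eta}\le\frac{y_{k+1}}{y_k}\le2^\eta,\qquad\sum_ky_k^{-c}<\infty\quad\text{for all }c>0.
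$$
Define
$$
(A_k,B_k):=
\begin{cases}
\big(1,\ [r_k^{-p\sigma}y_k]\big)&\text{if }p\le q;\\
\big([\tau_k^{-q\sigma/m}y_k],\ 1\big)&\text{if }p>q,\ n<mp;\\
\big(\tau_k^{-1},\ [r_k^{mp-n}y_k]\big)&\text{if }p>q,\ n\ge mp.
\end{cases}
$$
In the three lines we have, respectively, $0<p\sigma<n$, $0<q\sigma<m$ and $0\le n-mp<n$. So the pair is admissible when $\eta$ is small. In the third line, $N_k$ increases because $B_{k+1}\ge B_k/2$ and $T_k\ge4$.

In each line $N_k\approx r_k^{-d_*}y_k$, which gives \eqref{few}. By \eqref{eps}, $\ve_k$ is comparable to $y_k^{-1/p}$ or to $y_k^{-1/q}$. Hence $\sum_k\ve_k<\infty$.

\emph{The case $\sigma=0$.} Put $c:=(p\wedge q)/q'$, $N_0:=1$ and
$$
N_k:=\min\{2N_{k-1},\,[2^ik_i^c]\}\qquad(k_{i-1}<k\le k_i).
$$
Take $(A_k,B_k):=(1,N_k)$ if $p\le q$, and $(A_k,B_k):=(N_k,1)$ if $p>q$. This pair is admissible and satisfies \eqref{few}. Since $T_k\ge4$, the set $R$ contains every $k$. By \eqref{eps}, $\ve_k^{q'}\approx N_k^{-1/c}$.

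The indices with $N_k=2N_{k-1}$ contribute a convergent geometric series to $\sum_kN_k^{-1/c}$. The other indices $k\ge1$ contribute
$$
\ls\sum_ik_i\,(2^ik_i^c)^{-1/c}=\sum_i2^{-i/c}<\infty.
$$
Thus Proposition \ref{sets}(ii) applies. \qed

\end{document}
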